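\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem*{mtheorem}{Main Theorem}
\newtheorem*{mcoro}{Corollary}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{defi}[lemma]{Definition}
\numberwithin{equation}{section}
\newenvironment{demo}{\noindent\textbf{Proof.}}{\hfill$\square$\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sol}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\UU}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\tL}{\widetilde L}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

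\title{Harmonic measures and Gibbs measures for laminations with nonpositively curved leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Alvarez's correspondence between harmonic measures and $H$-Gibbs measures to laminations with nonpositively curved leaves. It holds exactly for the harmonic measures whose Brownian paths have their two ends joined by a unique geodesic. This covers all harmonic measures when the leaves contain no flat plane, and all those giving no mass to flat leaves when the leaves are surfaces. In every dimension $d\geq3$ we construct a harmonic measure whose typical leaves carry no invariant probability measure of the geodesic flow. We also prove a conjecture of Alvarez on transverse invariant measures.
\end{abstract}

\section{Introduction}

Garnett's \emph{harmonic measures} \cite{Ga} are the stationary measures of Brownian motion along the leaves of a compact lamination $(M,\F)$. The leaves carry a second dynamical system, the \emph{foliated geodesic flow} $G_t$ on the unit tangent bundle $T^1\F$, and one would like to recognize harmonic measures among its invariant measures.

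Mart\'inez and Bakhtin--Mart\'inez \cite{Mar,BM} did this for laminations by hyperbolic surfaces. Their theorem has been extended in two directions. For leaves of variable negative curvature, Alvarez \cite{Al1} found a bijection between harmonic measures and what he called $H$-Gibbs measures; other potentials are treated in \cite{Al2,Al3}. For locally symmetric leaves of noncompact type, Connell and Mart\'inez \cite{CM} found a bijection with the measures invariant under a minimal parabolic subgroup. Both extensions rely on precise knowledge of the Poisson kernel.

The natural common setting is variable nonpositive curvature, where no such knowledge is available and where, as far as we know, the question had not been treated. We show that Alvarez's theorem holds there whenever Brownian paths single out a geodesic. We also show that, from dimension three on, no version of it can hold for all harmonic measures.

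\paragraph{Regular harmonic measures and Gibbs measures.} A geodesic in the universal cover of a leaf is \emph{isolated} if no other geodesic has the same ends. A harmonic measure defines a stationary two-sided Brownian motion. We call the measure \emph{regular} if almost every path converges at infinity in both time directions, to the ends of an isolated geodesic.

An \emph{$H$-Gibbs measure} is a $G_t$-invariant probability measure, carried by isolated geodesics, whose conditional measures in the unstable direction are absolutely continuous with respect to the harmonic class. Definition \ref{d:gibbs} makes this precise; in negative curvature it is the notion of \cite{Al1}.

Finally, a measure $m$ on $M$ and a measure $\mu$ on $T^1\F$ \emph{agree on saturated sets} if $\mu(T^1A)=m(A)$ for every Borel union of leaves $A$, where $T^1A$ is the set of unit vectors based in $A$.

\begin{mtheorem}
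Let $(M,\F)$ be a compact foliated space with a leafwise metric of nonpositive sectional curvature, and with leaves of dimension $d\geq2$. Then:
\begin{itemize}
\item every regular harmonic measure agrees on saturated sets with exactly one $H$-Gibbs measure;
\item every $H$-Gibbs measure agrees on saturated sets with exactly one harmonic measure, and this measure is regular.
\end{itemize}
This bijection is affine. When $m$ is ergodic, the geodesic joining the ends of a typical Brownian path equidistributes towards the corresponding $H$-Gibbs measure.
\end{mtheorem}

Regularity is automatic in the following situations.

\begin{ltheorem}\label{t:A}
Let $(M,\F)$ be as in the main Theorem.
\begin{enumerate}
\item If the universal cover of no leaf contains a flat plane, then every harmonic measure is regular. Moreover, the condition on isolated geodesics may be omitted from the definition of $H$-Gibbs measures.
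\item If $d=2$, a harmonic measure is regular if and only if it gives no mass to the union of the flat leaves.
\item If $\F$ is a foliated bundle over a closed nonpositively curved manifold of rank one, with the lifted metric, then every harmonic measure is regular.
\end{enumerate}
\end{ltheorem}

The first item already contains the main theorem of \cite{Al1}. The second settles dimension two, because a harmonic measure carried by flat leaves is \emph{totally invariant} (its leafwise densities are constant), and so lifts to a Liouville measure.

Alvarez conjectured in \cite[\S4.3]{Al1} that a transverse invariant measure exists as soon as an $H$-Gibbs measure also lies in the harmonic class along stable manifolds. In constant curvature this follows from \cite{Mat}, and the analogue for the Lebesgue class is the main result of \cite{Al2}. We prove the conjecture, together with a converse. Let $\iota(v)=-v$.

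\begin{mcoro}
Let $\mu$ be the $H$-Gibbs measure of a regular harmonic measure $m$. The following are equivalent:
\begin{enumerate}
\item $\iota_*\mu$ is an $H$-Gibbs measure, that is, $\mu$ is also absolutely continuous with respect to the harmonic class in the stable direction;
\item $\iota_*\mu=\mu$;
\item $m$ is totally invariant.
\end{enumerate}
\end{mcoro}

\paragraph{The limits of the correspondence.} Harmonic measures of higher rank symmetric leaves are not regular, so our theorem does not contain that of \cite{CM}. In view of both results, one could hope that a better notion of Gibbs measure would account for every harmonic measure in nonpositive curvature. This is false, whatever the notion.

\begin{ltheorem}\label{t:B}
For every $d\geq3$ there exist a compact foliated space with nonpositively curved leaves of dimension $d$, an ergodic harmonic measure $m$, and a saturated Borel set $Y$, such that $m(Y)=1$ and $\mu(T^1Y)=0$ for every $G_t$-invariant probability measure $\mu$.
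\end{ltheorem}

\paragraph{The escort argument.} We make no use of the Poisson kernel. The main Theorem is proved in two steps.
\begin{itemize}
\item We project a stationary Brownian path to the geodesic joining its ends, and measure time along this geodesic (Proposition \ref{p:lift}). Building flow-invariant measures from two-sided paths is an idea of Kaimanovich \cite{Ka}; see \cite{Sa} for a recent use in a random environment.
\item Conversely, we take a single Brownian path which follows a geodesic generic for a given invariant measure. From the empirical measures of the pair we extract a harmonic measure (Proposition \ref{p:key}). This step replaces both the H\"older estimates and the Hopf argument of \cite{Al1}.
\end{itemize}

In the example of Theorem \ref{t:B}, each leaf is foliated by flat planes, and each plane contains a distinguished curve. Brownian motion is attracted to these curves. Recurrent geodesics are straight lines in the planes, and the curves fluctuate too much for a line to follow them.

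\section{Brownian motion and geodesics in the leaves}

As in \cite{Al1}, $M$ is compact and metrizable, the leaves are smooth, and the leafwise metric varies continuously in the $C^\infty$ topology. The curvature is always nonpositive.

\subsection{Nonpositively curved leaves}

\paragraph{Universal covers.} For $x\in M$, let $\tL_x$ be $T_x\F$ with the metric pulled back by $\exp_x$, pointed at its origin $o$. This is the universal cover of the leaf of $x$, and its metric depends continuously on $x$. In particular, every sequence of pointed covers has a subsequence converging to a pointed cover. Distances, paths and geodesics are always taken in these covers. We refer to \cite{BH} for their geometry.

Let $c_v$ be the geodesic directed by $v$. For a geodesic $c$, define $s_c(z)\in\R$ by requiring that $c(s_c(z))$ be the orthogonal projection of $z$ on $c$. The function $s_c$ is $1$-Lipschitz, and $s_c(z)\to+\infty$ when $z\to c(+\infty)$. A geodesic is isolated if and only if it bounds no flat strip.

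\paragraph{Barriers.} The next lemma is a foliated variant of Ballmann's \cite[Lemma III.3.1]{Ba2}.

\begin{lemma}\label{l:barrier}
Suppose that $c_v$ bounds no flat half-plane. There exist $T>0$ and an open neighbourhood $\UU$ of $v$ in $T^1\F$ with the following property. For every $K$ there is $R$ such that, if $c$ is directed by a vector of $\UU$,
$$s_c(z)\leq-T,\quad s_c(z')\geq T,\quad d(z,z')\leq K\quad\Longrightarrow\quad d(z,c)\leq R.$$
\end{lemma}

\begin{demo}
Let $\alpha,\alpha'$ be rays leaving $c$ orthogonally at $c(-T)$ and $c(T)$. The convex function $r\mapsto d(\alpha(r),\alpha'(r))$ has minimum $2T$, attained at $r=0$. If it also equals $2T$ at $r=T$, then $\alpha[0,T]$ and $\alpha'[0,T]$ span a flat rectangle \cite[II.2.12]{BH}. For $c=c_v$ this cannot happen for arbitrarily large $T$, since the rectangles would accumulate on a flat half-plane.

By compactness there are thus $T$, $\eps>0$ and $\UU$ such that $d(\alpha(T),\alpha'(T))\geq2T+\eps$ whenever $c$ is directed by a vector of $\UU$. By convexity, $d(\alpha(r),\alpha'(r))\geq\eps r/T$ for $r\geq T$.

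The segment $[z,z']$ contains points of the form $\alpha(r)$ and $\alpha'(r')$. We have $|r-r'|\leq K$, so $d(\alpha(r),\alpha'(r))\leq2K$. This bounds $r$, and $d(z,c)\leq r+K$.
\end{demo}

\subsection{Harmonic measures}

\paragraph{Stationary paths.} Let $\Omega$ be the Polish space of continuous leafwise paths $\omega:\R\to M$, with the topology of locally uniform convergence of their lifts to $\tL_{\omega(0)}$. Let $\sigma_t$ be the shift. Let $W_x$ be the law of the Brownian motion generated by $\Delta$ and started at $x$, and let $P_t$ be the heat semigroup. We use the following facts, for which see \cite{Ga,Ca} and \cite[\S3]{Mat}.
\begin{itemize}
\item $W_x$ depends continuously on $x$, and $\diam\omega[0,1]$ has exponential moments bounded uniformly in $x$.
\item A probability measure $m$ is harmonic if and only if $\int W_x\,dm(x)$ is shift-invariant. This measure then extends to an invariant measure $\PP_m$ on $\Omega$. Given the past $\omega|_{(-\infty,0]}$, the future has law $W_{\omega(0)}$.
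\item Up to $\PP_m$-null sets, the invariant sets are the sets $\{\omega(0)\in A\}$ with $A$ Borel and saturated. The ergodic components of $\PP_m$ are the measures $\PP_{m'}$, where $m'$ runs over the ergodic components of $m$.
\end{itemize}
Two harmonic measures $m_1,m_2$ with the same values on saturated sets are therefore equal. Indeed, the density of $\PP_{m_1}$ with respect to $\PP_{(m_1+m_2)/2}$ is an invariant function, so it equals $1$.

\paragraph{Typical paths.} Extend a path defined on $[0,\infty)$ by a constant for $t<0$. We call it \emph{typical} if:
\begin{itemize}
\item the measures $\frac1S\int_0^S\delta_{\sigma_t\omega}\,dt$, $S\geq1$, are tight, and all their limit points as $S\to\infty$ are of the form $\PP_m$;
\item $\limsup_{S\to\infty}\frac1S\int_0^S(\diam\omega[t,t+k])^2\,dt<\infty$ for every integer $k\geq1$.
\end{itemize}
The second condition gives $d(\omega(0),\omega(t))=O(t)$ and $\diam\omega[t,t+k]=O(\sqrt t)$. The following is a form of Breiman's law of large numbers \cite{Br}.

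\begin{lemma}\label{l:typical}
For every $x\in M$, $W_x$-almost every path is typical.
\end{lemma}

\begin{demo}
Let $\Psi$ be a Borel function of $\omega|_{[0,k]}$ with $\sup_yW_y(\Psi^2)<\infty$. The variables $\Psi(\sigma_t\omega)-W_{\omega(t)}(\Psi)$ are centred and bounded in $L^2$. They are orthogonal when the times differ by more than $k$. Hence their time averages tend to $0$ almost surely.

Taking $\Psi=(\diam\omega[0,k])^2$ gives the second condition. Taking the indicators of compact sets of paths whose $W_y$-measure is at least $1-2^{-j}$ for all $y$ gives tightness. Finally, let $\Psi$ run over a countable family of bounded continuous functions which determines measures. We find that a limit point with marginal $m$ at time $0$ restricts to $\int W_y\,dm(y)$ on the future. As it is shift-invariant, it equals $\PP_m$.
\end{demo}

\subsection{The harmonic class and $H$-Gibbs measures}

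A path $\omega$ is \emph{escorted} by a geodesic $c$ if, as $t\to+\infty$,
$$d\big(\omega(t),c[0,\infty)\big)=o(t)\qquad\text{and}\qquad\liminf\tfrac1t\,d(\omega(0),\omega(t))>0.$$
This property depends only on $c(+\infty)$, and implies $\omega(t)\to c(+\infty)$. For $z\in\tL$ and a Borel set $B\subset\tL(\infty)$, let $w_z(B)$ be the probability that Brownian motion from $z$ is escorted by a geodesic ending in $B$. The function $z\mapsto w_z(B)$ is harmonic and nonnegative, so all the measures $w_z$ have the same null sets. They define the \emph{harmonic class}.

In negative curvature almost every path is escorted \cite{Le}, so $w_z$ is the usual hitting measure. We shall see that this remains true in the absence of flat planes. In general $w_z$ may have mass less than $1$.

\begin{lemma}\label{l:atoms}
The measures $w_z$ have no atoms.
\end{lemma}

\begin{demo}
Let $b$ be a Busemann function which decreases towards $\xi\in\tL(\infty)$. It is convex and Lipschitz, so $b(\omega(n))$ is a submartingale with increments bounded in $L^2$. Thus $\liminf b(\omega(n))/n\geq0$ almost surely. For a path escorted towards $\xi$ we have $\limsup b(\omega(n))/n<0$.
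\end{demo}

\begin{defi}\label{d:gibbs}
A Borel set $A\subset T^1\F$ is \emph{negligible} if, for every leaf $L$ and every $\xi\in\tL(\infty)$, the set
$$\{c_v(+\infty)\ :\ v\in T^1\tL\text{ projects into }A,\ c_v(-\infty)=\xi\}$$
is null for the harmonic class. An \emph{$H$-Gibbs measure} is a $G_t$-invariant probability measure which vanishes on negligible sets, and for which almost every geodesic is isolated.
\end{defi}

\paragraph{Remark.} Assume that the curvature is negative, so that all geodesics are isolated. Vanishing on negligible sets means that the conditional measures in center unstable plaques, pushed to infinity by $v\mapsto c_v(+\infty)$, are absolutely continuous with respect to the harmonic class. For an invariant measure this is equivalent to the same condition in unstable plaques, which is the definition of \cite{Al1}.

In that paper the two kinds of measures are matched through the quasi-invariant measures they induce on a transversal. These depend on a normalization in the plaques, but their classes are determined by the null saturated sets. So our bijection is that of \cite{Al1}, up to normalization.

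\section{From harmonic measures to $H$-Gibbs measures}

\paragraph{Escorts.} Let $\J$ be the space of pairs $(\omega,c)$, where $\omega\in\Omega$ and $c$ is a geodesic of $\tL_{\omega(0)}$ with $s_c(\omega(0))=0$. The shift acts continuously on $\J$, by shifting $\omega$ and reparametrizing $c$ accordingly. Let $V(\omega,c)\in T^1\F$ be the projection of $\dot c(0)$. For a bounded Borel function $f$ on $T^1\F$, put
$$\beta_t=s_c(\omega(t)),\qquad I_t(f)=\int_0^{\beta_t}f(G_sV)\,ds.$$
We have $V\circ\sigma_t=G_{\beta_t}V$. Hence $\beta_t$ and $I_t(f)$ are additive cocycles, and $|\beta_t|\leq d(\omega(0),\omega(t))$.

Let $Q$ be an ergodic invariant probability measure on $\J$ which projects to some $\PP_m$. Set $\ell(Q)=\int\beta_1\,dQ$ and, when $\ell(Q)\neq0$,
$$\mu_Q(f)=\frac1{\ell(Q)}\int I_1(f)\,dQ.$$
We call $Q$ an \emph{escort} of $m$ if $\ell(Q)>0$.

\begin{lemma}\label{l:escort}
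Assume that $\ell=\ell(Q)\neq0$. Then $\mu_Q$ is an ergodic $G_t$-invariant probability measure, and $\mu_Q(A)=Q(V\in A)$ for every invariant Borel set $A$. Moreover, for each bounded Borel $f$, we have $Q$-almost surely, as $t\to\pm\infty$,
\begin{equation}\label{e:escort}
\frac1t\int_0^tf(G_sV)\,ds\to\mu_Q(f)\qquad\text{and}\qquad d(\omega(t),c(\ell t))=o(|t|).
\end{equation}
\end{lemma}

\begin{demo}
By Birkhoff's theorem, $\beta_t/t\to\ell$ and $I_t(f)/t\to\ell\mu_Q(f)$. This gives the first limit. It follows that $\mu_Q$, a priori a finite signed measure, is an invariant probability measure.

If $A$ is invariant, then $I_1(\mathbf 1_A)=\beta_1\mathbf 1_A(V)$, and the set $\{V\in A\}$ is shift-invariant. So $\mu_Q(A)=Q(V\in A)\in\{0,1\}$.

Finally, $d(\omega(t),c)-d(\omega(0),c)$ is an integrable cocycle and a measurable coboundary. By recurrence its Birkhoff limit is $0$, which gives the second assertion of \eqref{e:escort}.
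\end{demo}

\begin{proposition}\label{p:lift}
An ergodic regular harmonic measure $m$ has a unique escort $Q$. The measure $\Phi(m)=\mu_Q$ is an $H$-Gibbs measure, and it agrees with $m$ on saturated sets.
\end{proposition}

\begin{demo}
Let $c_\omega$ be the geodesic from $\omega(-\infty)$ to $\omega(+\infty)$, and let $Q$ be the image of $\PP_m$ under $\omega\mapsto(\omega,c_\omega)$. Almost surely $\beta_t\to+\infty$. An integrable ergodic cocycle with this property has positive mean \cite{Ke}, so $Q$ is an escort. It is the only one, by \eqref{e:escort}.

By Lemma \ref{l:escort}, $\mu_Q$ is carried by isolated geodesics and agrees with $m$ on saturated sets. The same lemma shows that almost every $\omega$ is escorted by $c_\omega$. Given the past, which determines $\xi=\omega(-\infty)$, the point $\omega(+\infty)$ thus has law $w_{\omega(0)}$. If $A$ is negligible, it follows that almost surely no vector tangent to $c_\omega$ projects into $A$. Hence $I_1(\mathbf 1_A)=0$ almost surely, and $\mu_Q(A)=0$.
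\end{demo}

Almost all ergodic components of a regular harmonic measure $m$ are regular. We define $\Phi(m)$ by integrating $\Phi$ over these components. It is again an $H$-Gibbs measure which agrees with $m$ on saturated sets. In particular, $\Phi$ is injective.

\section{From $H$-Gibbs measures to harmonic measures}

\subsection{A harmonic measure from a single path}

A vector $v$ is \emph{generic} for $\nu$ if $\frac1S\int_0^S\delta_{G_sv}\,ds\to\nu$ weakly as $S\to+\infty$.

\begin{proposition}\label{p:key}
Let $\nu$ be an ergodic $G_t$-invariant probability measure for which almost no geodesic bounds a flat half-plane. Suppose that some typical path $\omega$ is escorted by a geodesic $c$ whose direction $\dot c(0)$ is generic for $\nu$. Then $\nu=\mu_Q$ for an escort $Q$ of an ergodic harmonic measure.
\end{proposition}

\begin{demo}
Apply Lemma \ref{l:barrier} to a vector in the support of $\nu$. We obtain $T$ and $\UU$ with $\nu(\UU)>0$.

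Add a point at infinity to each fibre of $\J\to\Omega$, reached when $d(\omega(0),c)\to\infty$. The resulting space $\overline\J=\J\sqcup\Omega$ is proper over $\Omega$, and the shift extends continuously to it. Put $s(t)=s_c(\omega(t))$. Since $\omega$ is typical and escorted by $c$, we can choose $S_n\to\infty$ such that
$$\frac{s(S_n)}{S_n}\to a\in(0,\infty)\qquad\text{and}\qquad E_n=\frac1{S_n}\int_0^{S_n}\delta_{\sigma_t(\omega,c)}\,dt\to\overline Q.$$
The measure $\overline Q$ on $\overline\J$ is invariant and projects to some $\PP_m$. We must show that not all the progress along $c$ is made far away from $c$.

Let $f:T^1\F\to[0,1]$ be continuous with compact support in $\UU$. Put $\Lambda(s)=\int_0^sf(G_u\dot c(0))\,du$, so that $\Lambda(s)/s\to\nu(f)$. For an integer $k\geq1$, the sum telescopes and
\begin{equation}\label{e:tele}
\int I_k(f)\,dE_n=\frac1{S_n}\int_0^{S_n}\big[\Lambda(s(t+k))-\Lambda(s(t))\big]\,dt\longrightarrow ka\,\nu(f).
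\end{equation}

Suppose that $I_k(f)>2T$ at a point $(\omega',c')$ of $\J$. Then $G_uV\in\UU$ for some $u\in[T,\beta_k-T]$. By Lemma \ref{l:barrier}, $d(\omega'(0),c')$ is bounded in terms of $d(\omega'(0),\omega'(k))$. Consequently, if we extend $I_k(f)$ by the value $2T$ at infinity, we get an upper semicontinuous function on $\overline\J$. Its absolute value is at most $2T+d(\omega'(0),\omega'(k))$, so it is uniformly integrable for the measures $E_n$. From \eqref{e:tele} and the invariance of $\overline Q$ we obtain
$$ka\,\nu(f)\leq2T+\int_\J I_k(f)\,d\overline Q=2T+k\int_\J I_1(f)\,d\overline Q.$$
Divide by $k$ and let $k\to\infty$. This gives $a\,\nu(f)\leq\int_\J I_1(f)\,d\overline Q$.

Write $\overline Q|_\J=\int Q\,d\tau(Q)$ with $Q$ ergodic. Almost every $Q$ projects to an ergodic component of $\PP_m$. If $\ell(Q)=0$, then $\int I_1(f)\,dQ=0$, because $|I_t(f)|\leq|\beta_t|=o(t)$. If $\ell(Q)<0$, the integral equals $\ell(Q)\mu_Q(f)\leq0$. Since $f$ was arbitrary,
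$$a\,\nu\leq\int_{\{\ell(Q)>0\}}\ell(Q)\,\mu_Q\,d\tau(Q)\qquad\text{on }\UU.$$
The vectors of $\UU$ which are generic for $\nu$ have positive $\nu$-measure. They therefore have positive $\mu_Q$-measure for a set of escorts $Q$ of positive $\tau$-measure. As $\mu_Q$ is ergodic, $\mu_Q=\nu$ for these escorts.
\end{demo}

\subsection{The bijective correspondence}

\paragraph{End of the proof of the main Theorem.} Let $\mathcal E$ be the set of measures $\Phi(m)$ with $m$ ergodic and regular. Regularity is a Borel condition and $\Phi$ is an injective Borel map. By the Lusin--Souslin theorem, $\mathcal E$ is Borel and so is $\Phi^{-1}$ on $\mathcal E$.

Let $A$ be the Borel set of vectors which are generic for an ergodic measure $\nu\notin\mathcal E$ carried by isolated geodesics. Suppose that a typical path is escorted by a geodesic directed by a vector of $A$. Proposition \ref{p:key} gives an escort $Q$ of an ergodic harmonic measure $m$, with $\mu_Q=\nu$. By Lemma \ref{l:escort}, for $Q$-almost every pair the geodesic is isolated and joins the ends of the path. So $m$ is regular and $\nu=\Phi(m)$, a contradiction. By Lemma \ref{l:typical}, $A$ is therefore negligible.

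Now let $\mu$ be an $H$-Gibbs measure. Since $\mu(A)=0$, almost every ergodic component of $\mu$ lies in $\mathcal E$. Integrating $\Phi^{-1}$ over these components gives a regular harmonic measure $m$ with $\Phi(m)=\mu$.

Thus $\Phi$ is an affine bijection from regular harmonic measures onto $H$-Gibbs measures, and $\Phi(m)$ agrees with $m$ on saturated sets. Both uniqueness statements follow, since a harmonic measure is determined by its values on saturated sets. Equidistribution is \eqref{e:escort}.\hfill$\square$

\paragraph{Proof of the Corollary.} The measures $\mu$ and $\iota_*\mu$ both agree with $m$ on saturated sets. So (1) and (2) are equivalent, by uniqueness.

If $m$ is totally invariant, then $\PP_m$ is invariant under time reversal. This operation reverses $c_\omega$, so \eqref{e:escort} gives $\iota_*\mu=\mu$.

For the converse we use the exponent of the densities, as in \cite{Mat}. The local harmonic densities $h$ of $m$ define a leafwise closed form $\alpha=d\log h$ on a full saturated set. It is bounded, by Harnack's inequality, and $\Delta\log h=-|\alpha|^2$. Let $m'$ be a typical ergodic component of $m$, with escort $Q$. By It\^o's formula and Birkhoff's theorem, almost surely
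$$\frac1t\log\frac{h(\omega(t))}{h(\omega(0))}\longrightarrow-\int|\alpha|^2\,dm'.$$
By \eqref{e:escort}, the same limit equals $\ell(Q)\int\alpha(v)\,d\Phi(m')(v)$. Integrating over the components, we see that $\int\alpha(v)\,d\mu(v)<0$ unless $\alpha=0$ almost everywhere. If $\iota_*\mu=\mu$ this integral vanishes, so $m$ is totally invariant.\hfill$\square$

\section{Laminations whose harmonic measures are regular}

\subsection{Positive drift}

We exploit the convexity of Busemann functions, in the spirit of \cite{LS}. Let $\mathcal H_x$ consist of the functions $d(y,\cdot)-d(y,o)$, $y\in\tL_x$, and of the Busemann functions vanishing at $o$. The union of the sets $\mathcal H_x$ is compact, so
$$e(x)=\min_{b\in\mathcal H_x}W_x\big(b(\omega(1))\big)$$
is lower semicontinuous. Every $b\in\mathcal H_x$ is convex, hence subharmonic, so $e\geq0$. If $e(x)=0$, some $b$ is harmonic as well as convex. Its gradient is then a nonzero parallel field, and $\tL_x$ splits off a line.

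By the Markov property, for every $y\in\tL$,
\begin{equation}\label{e:drift}
\mathbb E\big[d(y,\omega(n+1))-d(y,\omega(n))\ \big|\ \omega|_{[0,n]}\big]\geq e(\omega(n)).
\end{equation}

\begin{lemma}\label{l:ends}
Let $m$ be an ergodic harmonic measure with $\int e\,dm>0$. Then $\PP_m$-almost every path is escorted in both time directions. Its ends $\xi^\pm$ satisfy $\angle(\xi^-,\xi^+)=\pi$ for the angular metric. Given the past, the law of $\xi^+$ is $w_{\omega(0)}$.
\end{lemma}

\begin{demo}
By Kingman's theorem $d(\omega(0),\omega(\pm t))/t$ tends to a constant $\ell$, and $\ell\geq\int e\,dm>0$ by \eqref{e:drift}. Geodesic tracking is then the theorem of Karlsson and Margulis \cite{KM}. We recall the argument, because here the ambient space is random.

Apply \cite[Theorem 1.1]{GK} to the subadditive cocycle $d(\omega(0),\omega(n))$, on each ergodic component of $\sigma_1$. Almost surely there are $n_i\to\infty$ and $\delta_k\to0$ such that
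$$d(\omega(0),\omega(n_i))-d(\omega(k),\omega(n_i))\geq(\ell-\delta_k)k\qquad\text{for all }k\leq n_i.$$
Let $c^+$ be a ray from $\omega(0)$ to a limit point of $(\omega(n_i))$, and let $b$ be its Busemann function. Then $b(\omega(k))\leq-(\ell-\delta_k)k$. The function $r\mapsto d(z,c^+(r))^2-r^2$ is convex with asymptotic slope $2b(z)$, so
$$d(z,c^+(r))^2\leq d(z,c^+(0))^2+r^2+2r\,b(z).$$
Taking $z=\omega(k)$ and $r=\ell k$ gives $d(\omega(k),c^+(\ell k))=o(k)$.

The reversed path gives a ray $c^-$ in the same way. By stationarity, $d(\omega(-t),\omega(t))/t\to2\ell$ in probability. Hence $d(c^-(r),c^+(r))/r\to2$, which means that the angle is $\pi$ \cite[II.9.8]{BH}. The last assertion is the definition of $w$.
\end{demo}

\subsection{Leaves without flat planes}

In this subsection no $\tL$ contains a flat plane. Then none contains a flat half-plane, as one sees by taking a pointed limit. Moreover, the covers are uniformly Gromov hyperbolic. This is the flat plane theorem \cite[III.H.1.5]{BH}, whose proof uses cocompactness only to extract a pointed limit. Finally, no cover splits off a line, so $e\geq e_0>0$ on $M$.

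\begin{lemma}\label{l:full}
In every leaf, almost every Brownian path is escorted, and the harmonic class has full support.
\end{lemma}

\begin{demo}
Fix $y,z\in\tL$, start the path at $z$, and put $r_n=d(y,\omega(n))$. By \eqref{e:drift}, $\exp(-\theta(r_n-e_0n/2))$ is a supermartingale for some uniform $\theta>0$. So, outside an event of probability at most $Ce^{-\theta R}$, we have for all $n$
$$r_n\geq r_0-R+e_0n/2\qquad\text{and}\qquad\diam\omega[n,n+1]\leq R+e_0n/4.$$
The Gromov product at $y$ of $\omega(n)$ and $\omega(t)$, for $t\in[n,n+1]$, is then at least $r_0-2R+e_0n/4$. Summing visual distances, we find that $\omega$ converges to a point $\zeta$ with $(z|\zeta)_y\geq r_0-2R-C$. Therefore
\begin{equation}\label{e:track}
W_z\big(d(z,[y,\zeta))>2R+C\big)\leq Ce^{-\theta R}.
\end{equation}
Apply this with $y=\omega(0)$ and $z=\omega(n)$. By the Borel--Cantelli lemma, $d(\omega(n),[y,\zeta))=O(\log n)$, so $\omega$ is escorted. Inequality \eqref{e:track} also shows that $w_z\to\delta_\eta$ as $z\to\eta\in\tL(\infty)$. This gives full support.
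\end{demo}

Define the \emph{width} of a pair of distinct points at infinity as the largest width of a flat strip joining them. It is finite and upper semicontinuous.

\begin{lemma}\label{l:thin}
Every $\xi\in\tL(\infty)$ is an end of some isolated geodesic.
\end{lemma}

\begin{demo}
Let $H$ be a horosphere centred at $\xi$. Let $\pi:H\to\tL(\infty)\setminus\{\xi\}$ send $z$ to the other end of the geodesic from $\xi$ through $z$. Both spaces are homeomorphic to $\R^{d-1}$. The map $\pi$ is continuous, and by hyperbolicity it is proper and onto. Its fibres are the cross-sections of parallel sets, so they are compact convex subsets of $\tL$.

Suppose that no fibre is a point. For disjoint closed balls $B,B'$ of $\tL$, the set of points whose fibre meets both balls is closed. Countably many such sets cover $\tL(\infty)\setminus\{\xi\}$. By Baire's theorem, one of them contains an open topological ball $O$.

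The set $\pi^{-1}(O)$ is a connected $(d-1)$-manifold, and $Z=\pi^{-1}(O)\cap B$ is a closed subset of it, different from the whole. Hence $H^{d-1}_c(Z)=0$ in \v Cech cohomology with compact supports. On the other hand, $\pi:Z\to O$ is a proper surjection with convex fibres. By the Vietoris--Begle theorem it induces an isomorphism on $H_c^*$ (see \cite{Bre} for both facts). Since $H_c^{d-1}(O)\neq0$, this is a contradiction.
\end{demo}

\subsection{Proof of Theorem \ref{t:A}}

To prove regularity we may assume that $m$ is ergodic. In each case $\int e\,dm>0$, so Lemma \ref{l:ends} applies.

\paragraph{No flat planes.} The points $\xi^\pm$ are distinct, so they are joined by a geodesic. Their width is almost surely constant, by ergodicity. Let $\eps>0$. Given the past, the points $\eta$ such that $(\xi^-,\eta)$ has width less than $\eps$ form an open set. This set is nonempty by Lemma \ref{l:thin}, so it has positive harmonic measure by Lemma \ref{l:full}. The constant is therefore $0$, and $m$ is regular.

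For the second assertion, repeat the end of the proof of the main Theorem with $A$ the set of vectors generic for any ergodic $\nu\notin\mathcal E$. Proposition \ref{p:key} applies because there are no flat half-planes, and the harmonic measure it produces is regular. So $A$ is negligible. Every invariant probability measure vanishing on negligible sets is thus of the form $\Phi(m)$.

\paragraph{Surfaces.} Flat leaves have no isolated geodesics, which gives one implication. Assume that $m$ gives them no mass. A nonflat surface does not split off a line, so $e>0$ almost everywhere.

Fix $\xi\in\tL(\infty)$. A point $\eta$ with $\angle(\xi,\eta)=\pi$ is at Tits distance at least $\pi$ from $\xi$. If this distance exceeds $\pi$, a geodesic of $\tL$ joins $\xi$ to $\eta$ \cite[II.9.21]{BH}. If it equals $\pi$, a Tits geodesic joins them \cite[II.9.20]{BH}, and it is one of the two arcs of the circle $\tL(\infty)$ between $\xi$ and $\eta$. One such arc cannot properly contain another, so this happens for at most two points $\eta$.

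Flat strips from $\xi$ to distinct points have disjoint interiors, so only countably many points are joined to $\xi$ by a strip. By Lemmas \ref{l:atoms} and \ref{l:ends}, $\xi^+$ almost surely avoids all these exceptional points for $\xi=\xi^-$.

\paragraph{Foliated bundles.} The measure $\PP_m$ projects to the stationary Brownian motion of the base, which is reversible. So, given the position in the base, $\xi^-$ and $\xi^+$ are independent and follow the hitting distribution. This distribution has full support, because the Dirichlet problem at infinity is solvable \cite{Ba1}. The pairs of ends of rank one geodesics form a nonempty open set \cite[III.3]{Ba2}, and these geodesics are isolated. So $(\xi^-,\xi^+)$ lies in this set with positive probability, hence almost surely by ergodicity.\hfill$\square$

\section{A harmonic measure with no invariant counterpart}

We construct the example of Theorem \ref{t:B} for $d=3$. Higher dimensions are treated at the end.

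\subsection{Two metrics on a solenoid}

\paragraph{The solenoidal surface.} Let $\Sol$ be the group of sequences $z=(z_n)_{n\in\Z}$ in $\R/\Z$ with $z_{n+1}=2z_n$. The map $x\mapsto(2^nx)_n$ embeds $\R$ densely in $\Sol$. Let $N$ be the quotient of $\Sol\times\R$ by $(z,u)\sim(2z,u-\log2)$; this is Sullivan's solenoidal surface. It is a compact lamination with dense leaves, parametrized by $(u,x)\mapsto[z+x,u]$.

The vector fields $X=\partial_u$ and $U=e^{-u}\partial_x$ are defined on $N$. Their flows $g_u$ and $h_x$ preserve the probability measure $m_0$ proportional to $\mathrm{Haar}\times du$. The hyperbolic metric $du^2+e^{2u}dx^2$ has Laplacian $\Delta_0=X^2+X+U^2$.

The only $\Delta_0$-harmonic measure is $m_0$. Indeed, along Brownian motion $u_t$ tends to $+\infty$ and equidistributes modulo $\log2$. Given the process $(u_t)$, the coordinate $x_t$ is Gaussian, with positive nondecreasing variance. The position in the fundamental domain is $2^j(z+x_t)$ with $j=\lfloor u_t/\log2\rfloor$. So the conditional expectation of each nontrivial character of $\Sol$ at this position tends to $0$.

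\paragraph{A harmonic cocycle.} Consider the formal series
\begin{equation}\label{e:F}
F=\sum_{n\in\Z}e^{-t_n}\cos(2\pi z_n),\qquad t_n=2\pi\,2^ne^{-u}.
\end{equation}
It is invariant under the identification defining $N$, and each term is $\Delta_0$-harmonic. Any derivative of positive order of the $n$th term along $X$ and $U$ is $O(t_ne^{-t_n/2})$. So all these derivatives of $F$ are continuous functions on $N$, while $F$ itself is defined up to a constant on the universal cover of each leaf. We have $\Delta_0F=0$. Put $\psi=XF$.

The $g_u$-orbit of $z=0$ is closed with period $\log2$, and $dF$ has integral $1$ on it. The orbit of $z=((-1)^n/3)_n$ is closed with period $2\log2$, and $dF$ has integral $-1$ on it. Hence:
\begin{equation}\label{e:periods}
\text{for every $\chi\in\R$, the form $dF-\chi\,du$ has a nonzero period on a leaf of $N$.}
\end{equation}

For small $\eps,\delta\geq0$, let $\Delta_\pm$ be the Laplacians of the two leafwise metrics
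$$(du\pm\delta\,dF)^2+e^{2u\pm2\eps\psi}\,dx^2.$$

\begin{lemma}\label{l:bias}
There are arbitrarily small $\eps,\delta>0$, and $b>0$, such that $\pm\int\Delta_\pm F\,dm\geq b$ for every $\Delta_\pm$-harmonic measure $m$.
\end{lemma}

\begin{demo}
First take $\delta=0$. Then $\Delta_\pm=X^2+(1\pm\eps X\psi)X+(e^{\mp\eps\psi}U)^2$. So, uniformly on $N$,
$$\Delta_\pm F=\pm\eps R+O(\eps^2),\qquad R=\psi\,X\psi-2\psi\,U^2F-U\psi\,UF.$$
Integrating by parts and using $U^2F=-X\psi-\psi$, we get
$$\int R\,dm_0=-\int\psi\,U^2F\,dm_0=\int\psi^2\,dm_0>0.$$
As $\eps\to0$, all $\Delta_\pm$-harmonic measures tend to $m_0$, by uniqueness. This proves the inequalities for small $\eps>0$ and $\delta=0$. A limit of harmonic measures is harmonic for the limit metric, so the inequalities persist for small $\delta>0$, with a smaller $b$.
\end{demo}

\subsection{The lamination}

Let $M=N\times N\times[0,1]$, with coordinates $(p_1,p_2,a)$. Superscripts indicate the factor on which a vector field acts. Put
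$$X_1=X^{(1)}+a(1-a)\partial_a,\qquad X_2=X^{(2)}-a(1-a)\partial_a,\qquad Z=aU^{(1)}+(1-a)U^{(2)}.$$
These fields are linearly independent and tangent to $\{a=0\}$ and $\{a=1\}$. They satisfy
$$[X_1,X_2]=0,\qquad[X_1,Z]=-aZ,\qquad[X_2,Z]=-(1-a)Z.$$
By Frobenius' theorem they define a three-dimensional lamination $\F$ of $M$. Let $du_1,du_2,\zeta$ be the dual coframe. The leaf through $(p,p',1/2)$ is parametrized by
\begin{equation}\label{e:param}
(u_1,u_2,x)\longmapsto\Big(g_{u_1}h_xp,\ g_{u_2}h_xp',\ \frac{e^{u_1}}{e^{u_1}+e^{u_2}}\Big),
\end{equation}
and in these coordinates $\zeta=(e^{u_1}+e^{u_2})\,dx$.

\paragraph{The metric.} Put
$$s_1=u_1+\delta F(p_1),\qquad s_2=u_2-\delta F(p_2).$$
The forms $ds_1$ and $ds_2$ are well defined on $M$. Let $\kappa\in[1/2,1)$, and let $\gamma$ be the quadratic form on $\R^2$ whose matrix is the inverse of $(\gamma^{ij})=\left(\begin{smallmatrix}1&\kappa\\ \kappa&1\end{smallmatrix}\right)$. We give $\F$ the metric
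$$\gamma(ds_1,ds_2)+\big(a\,e^{\eps\psi(p_1)}+(1-a)\,e^{-\eps\psi(p_2)}\big)^2\zeta^2.$$
On a leaf \eqref{e:param}, use the coordinates $(s_1,s_2,x)$ and write $\partial_i=\partial/\partial s_i$. The metric becomes
$$\gamma+J^2dx^2,\qquad J=J_1(s_1,x)+J_2(s_2,x),\qquad J_1=e^{u_1+\eps\psi(p_1)},\quad J_2=e^{u_2-\eps\psi(p_2)}.$$
On $\{a=1\}$ the same formula holds with $J=J_1$, and on $\{a=0\}$ with $J=J_2$.

The curvature operator of such a metric is $0$ on $\partial_1\wedge\partial_2$. On the bivectors $\xi\wedge\partial_x$, with $\xi$ tangent to the $(s_1,s_2)$-plane, it is given by $-\mathrm{Hess}_sJ/J$. We have $\partial_i\log J_i=1+O(\eps+\delta)$ and $\partial_i^2\log J_i=O(\eps+\delta)$. So $J$ is convex in $(s_1,s_2)$ when $\eps,\delta$ are small, and the curvature is nonpositive.

The Laplacian and the geodesic equation read
\begin{gather}
\Delta=\sum_{i,j}\gamma^{ij}\big(\partial_i\partial_j+(\partial_i\log J)\,\partial_j\big)+(J^{-1}\partial_x)^2,\label{e:lap}\\
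\ddot s_j=\sum_i\gamma^{ji}\,J\,\partial_iJ\,\dot x^2.\label{e:geo}
\end{gather}
By \eqref{e:lap}, $\Delta s_i\geq\kappa-O(\eps+\delta)$ and $|\nabla s_i|=1$. The gradient and the Laplacian of $F(p_i)$ are bounded independently of $\kappa$. So for small $\eps,\delta$ we have $\Delta u_i\geq1/4$ and $|\nabla u_i|\leq2$ for all $\kappa$. With $\eta=1/32$, it follows that
\begin{equation}\label{e:super}
B=e^{-\eta u_1}+e^{-\eta u_2}\qquad\text{satisfies}\qquad\Delta B\leq-B/256.
\end{equation}

We fix such $\eps,\delta$, satisfying Lemma \ref{l:bias} and $\delta\sup|\psi|\leq1/2$. We then fix $\kappa$ so close to $1$ that
\begin{equation}\label{e:kappa}
(1-\kappa)\sup_N|\Delta_\pm(u\pm\delta F)|<2\delta b.
\end{equation}

\subsection{A recurrent Brownian motion}

Let $M^\circ$ be the union of the leaves \eqref{e:param} with $p=p'$. On it put $D=u_1-u_2=\log\frac a{1-a}$, so that $p_1=g_Dp_2$. The map $(p_1,D)$ is a homeomorphism from $M^\circ$ to $N\times\R$. Every leaf of $M^\circ$ is dense in $M^\circ$. The curves mentioned in the introduction are the intersections of $\{D=0\}$ with the planes $\{x=\mathrm{const}\}$.

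\begin{proposition}\label{p:rec}
Some ergodic harmonic measure is carried by $M^\circ$.
\end{proposition}

\begin{demo}
We apply Foster's criterion. On $M^\circ$ define
\begin{align*}
\Psi_1&=s_1-s_2-2\delta F(p_1)=D-\delta\int_0^D\psi(g_up_2)\,du,\\
\Psi_2&=s_2-s_1+2\delta F(p_2)=-D-\delta\int_0^D\psi(g_up_2)\,du.
\end{align*}
The left-hand expressions show that $d\Psi_i$ and $\Delta\Psi_i$ extend continuously to $M$.

On $\{a=1\}$, formula \eqref{e:lap} shows that $\Delta$ acts as $\Delta_+$ on functions of $p_1$, and that $\Delta s_2=\kappa\Delta s_1$. There $\Delta\Psi_1$ is thus the function of $p_1$ given by
$$(1-\kappa)\,\Delta_+(u+\delta F)-2\delta\,\Delta_+F.$$
By Lemma \ref{l:bias} and \eqref{e:kappa}, this function has negative integral against every $\Delta_+$-harmonic measure. By the Hahn--Banach theorem, it becomes everywhere negative after adding $\Delta_+q_1$, for some function $q_1$ on $N$ with continuous leafwise derivatives of all orders. So $\Delta(\Psi_1+q_1(p_1))<0$ on a neighbourhood of $\{a=1\}$.

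On $\{a=0\}$ we have similarly $\Delta\Psi_2=(1-\kappa)\Delta_-(u-\delta F)+2\delta\Delta_-F$. This gives $q_2$ with $\Delta(\Psi_2+q_2(p_2))<0$ on a neighbourhood of $\{a=0\}$.

Let $\Psi$ be a leafwise smooth function on $M^\circ$, equal to $\Psi_1+q_1(p_1)$ for $D\geq1$ and to $\Psi_2+q_2(p_2)$ for $D\leq-1$. Then $\Psi\geq|D|/2-C$, the gradient of $\Psi$ is bounded, and
\begin{equation}\label{e:foster}
\Delta\Psi\leq-b'+C\,\mathbf 1_K
\end{equation}
for some $b'>0$ and some compact set $K\subset M^\circ$. By It\^o's formula, Brownian motion from any $z\in M^\circ$ satisfies
$$\liminf_{S\to\infty}\frac1S\int_0^SW_z(\omega(t)\in K)\,dt\geq b'/C.$$
A limit point of its averaged laws is a harmonic measure which charges $K$. Some ergodic component of this measure is carried by the saturated set $M^\circ$.
\end{demo}

\subsection{Invariant measures of the geodesic flow}

Let $E$ be the Borel set of points $p\in N$ with the following two properties:
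\begin{itemize}
\item the limit $\chi(p)=\lim_{r\to\infty}\frac1r\int_{-r}^0\psi(g_up)\,du$ exists;
\item for $r$ uniform in $[0,R]$, the law of $\int_{-r}^0\big(\psi(g_up)-\chi(p)\big)\,du$ converges to a probability measure on $\R$ as $R\to\infty$.
\end{itemize}
Let $q(p)$ be the least median of this probability measure, and put $F_\chi=F-\chi u$. The last integral equals $F_\chi(p)-F_\chi(g_{-r}p)$. Backward $g_u$-orbits in the same leaf are asymptotic, up to a shift in time. So $E$ is saturated and $\chi$ is constant along its leaves. Moving $p$ in its leaf translates the limit measure by the increment of $F_\chi$, whence
\begin{equation}\label{e:cob}
dq=dF_\chi\qquad\text{on each leaf of }E.
\end{equation}
We define the saturated set $Y=\{(p_1,p_2,a)\in M^\circ:p_1\notin E\}$.

\begin{proposition}\label{p:inv}
Every $G_t$-invariant probability measure $\mu$ satisfies $\mu(T^1Y)=0$.
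\end{proposition}

\begin{demo}
We may assume that $\mu$ is ergodic and carried by $T^1M^\circ$. By \eqref{e:geo}, the continuous function $\dot s_1+\dot s_2$ on $T^1\F$ is nondecreasing along orbits, and its derivative is positive where $\dot x\neq0$. So $\dot x=0$ almost everywhere. The velocity $(\dot s_1,\dot s_2)$ is then almost everywhere equal to a nonzero constant $(v_1,v_2)$.

The derivative $\dot u_i$ is comparable to $v_i$, and $D=u_1-u_2$ is recurrent. Hence $v_1$ and $v_2$ are nonzero and have the same sign. Replacing $\mu$ by $\iota_*\mu$ if necessary, we take them positive. Along almost every geodesic, the quantity
$$v_2s_1-v_1s_2=(v_2-v_1)\,u_1+\delta(v_1+v_2)\,F(p_1)+v_1\Psi_1$$
is constant. So there are constants $\chi$ and $C$ such that $F_\chi(p_1)+C\Psi_1$ is constant along almost every geodesic.

Now $\Psi_1$ is a continuous function on $M^\circ$, and $p_1$ moves along its $g_u$-orbit at the speed $v_1/(1+\delta\psi(p_1))$. Birkhoff's theorem for $G_{-t}$, followed by this change of time, gives both properties defining $E$, with $\chi(p_1)=\chi$. Thus $p_1\in E$ almost everywhere.
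\end{demo}

\subsection{Harmonic measures are carried by $Y$}

The last step is a Liv\v sic-type regularity argument. As in \cite{DK}, it compares Brownian motions on nearby leaves by means of transverse contraction.

\begin{proposition}\label{p:livsic}
Every ergodic harmonic measure $m$ carried by $M^\circ$ satisfies $m(Y)=1$.
\end{proposition}

\begin{demo}
Otherwise $p_1\in E$ almost everywhere, and $\chi(p_1)$ is almost everywhere equal to a constant $\chi$. We regard $F_\chi$ and $q$ as functions of $p_1$. For $\theta\in\R$, define functions on $M^\circ$ by
$$f_t(z)=W_z\Big(\exp i\theta\big[F_\chi(\omega(t))-F_\chi(\omega(0))\big]\Big).$$
We claim that the family $(f_t)_{t\geq0}$ is equicontinuous.

On each leaf, $f_t$ solves $\partial_tf=\LL f$ with $f_0=1$, where $\LL=e^{-i\theta F_\chi}\Delta\,e^{i\theta F_\chi}$. In the frame $X_1,X_2,Z$, the coefficients of $\LL$ are smooth functions of $a$ and of the first two derivatives of $F$ at $p_1$ and $p_2$. Since $|f_t|\leq1$, parabolic Schauder estimates bound the leafwise $C^2$ norm of $f_t$ uniformly in $t$.

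It remains to compare nearby leaves. Take $p=[z,u_0]$ and $\bar p=[\bar z,u_0]$, with $0\leq u_0\leq\log2$ and $z_n=\bar z_n$ for all $n\geq-k$. Parametrize the leaves of $(p,p,1/2)$ and $(\bar p,\bar p,1/2)$ by \eqref{e:param}, and mark with a bar the objects on the second leaf. The frame is the same on both leaves. Only the terms of \eqref{e:F} with $n<-k$ differ, so the derivatives of $F$ at $p_i$ differ by $O(\min(1,2^{-k}e^{-u_i}))$. Therefore
$$|(\LL-\bar\LL)f_r|\leq C\,2^{-\eta k}B\qquad\text{for all }r\geq0.$$
We have $|e^{t\bar\LL}\varphi|\leq\bar P_t|\varphi|$, and $\bar P_tB\leq e^{-t/256}B$ by \eqref{e:super}. Duhamel's formula gives
$$|f_t-\bar f_t|=\Big|\int_0^te^{(t-r)\bar\LL}(\LL-\bar\LL)f_r\,dr\Big|\leq256\,C\,2^{-\eta k}B.$$
This proves the claim.

By the Arzel\`a--Ascoli theorem, a subsequence of the averages $\frac1S\int_0^Sf_t\,dt$ converges locally uniformly to a continuous function $f$ on $M^\circ$. By \eqref{e:cob}, $f_t=e^{-i\theta q}P_t(e^{i\theta q})$ almost everywhere. The mean ergodic theorem then gives
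$$f=e^{-i\theta q}\int e^{i\theta q}\,dm\qquad m\text{-almost everywhere.}$$
Both sides are continuous along leaves, $m$ is stationary, and the heat kernel is positive. So the equality holds on an entire leaf, and this leaf is dense in $M^\circ$.

For small $\theta$ the integral is nonzero. By continuity, $f$ then vanishes nowhere, and $f\,e^{i\theta F_\chi}$ is constant on the universal cover of every leaf of $M^\circ$. Consequently every period $\Pi$ of $dF_\chi$ satisfies $e^{i\theta\Pi}=1$ for all small $\theta$, so $\Pi=0$. This contradicts \eqref{e:periods}.
\end{demo}

\paragraph{End of the proof of Theorem \ref{t:B}.} Propositions \ref{p:rec}, \ref{p:inv} and \ref{p:livsic} prove the theorem for $d=3$.

For $d>3$, let $N'$ be the unit tangent bundle of a closed hyperbolic manifold of dimension $d-2$, and let $X'$ be its geodesic vector field. Put $\Sigma=s_1+s_2$ and let $\lambda>0$. On $M\times N'$, consider the distribution spanned by the unstable horospheres of $N'$ and by the vectors $\xi+\lambda\,d\Sigma(\xi)X'$, $\xi\in T\F$. It is integrable because $d\Sigma$ is closed. Give the two summands the metrics of the horospheres and of $\F$, and make them orthogonal.

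The leaves are then covered by the warped products $\tL\times\R^{d-3}$ with warping function $e^{\lambda\Sigma}$. By \eqref{e:geo} the function $\Sigma$ is convex on $\tL$, so these products are nonpositively curved \cite{BO}. The Hessian of $\Sigma$ on the product is nonnegative, and it is positive on vectors with a nonzero component along $\R^{d-3}$. Such vectors thus have measure zero for every invariant probability measure of the geodesic flow. Every such measure therefore projects to an invariant measure on $T^1\F$, and Proposition \ref{p:inv} applies.

Brownian motion projects to the diffusion on $M$ generated by $\Delta+(d-3)\lambda\nabla\Sigma$. For small $\lambda$, this operator still satisfies \eqref{e:super} and \eqref{e:foster}, with different constants. The proofs of Propositions \ref{p:rec} and \ref{p:livsic} apply to it without further change. So the set $Y\times N'$ has the required properties.\hfill$\square$

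\end{document}
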